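\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\SQ}[1]{\mathrm{SQ}_{<#1}}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Transfinite square renormings by distances to subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca states that, for $\kappa$ of uncountable cofinality, every Banach space of density character $\kappa$ which contains $c_0(\kappa)$ has an equivalent $<\cf(\kappa)$-square norm. We give a short proof of this theorem. The new norm is a supremum of distances to subspaces, and its properties follow from the triangle inequality and from the fact that the elements of $c_0(\kappa)$ have countable support. No ultrafilters, compactness or duality are needed.
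\end{abstract}

\maketitle

\section{Introduction}

The presence of $c_0$ in a Banach space can be read from the shape of its equivalent unit balls. Abrahamsen, Langemets and Lima introduced almost square spaces in \cite{ALL2016}, where they showed that these spaces contain $c_0$ and that every separable space containing $c_0$ has an equivalent almost square norm. Separability was later removed by Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite[Theorem~2.3]{BLR2016}, by means of a norm defined through an ultrafilter limit.

In order to detect copies of $c_0(\kappa)$ for uncountable $\kappa$, Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca \cite{ACLLR2023} introduced the $\SQ{\kappa}$ spaces (see Definition~\ref{defi:SQ}) and observed that all of them contain $c_0(\kappa)$. Their main renorming result \cite[Theorem~3.6]{ACLLR2023} goes in the opposite direction: if $\cf(\kappa)$ is uncountable, $\dens(X)=\kappa$ and $X$ contains an isomorphic copy of $c_0(\kappa)$, then $X$ has an equivalent $\SQ{\cf(\kappa)}$ norm.

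Their proof, which is the only one we are aware of, runs as follows. The space is first renormed to make the copy of $c_0(\kappa)$ isometric, and the coordinate functionals are extended to $X$. Given a subspace $Z$ of small density, some coordinate is then corrected by an ultrafilter limit of coordinates so that it vanishes on $Z$. The ultrafilter comes from a study of the fibres, and of the isolated points in the range, of a continuous map from $\beta\kappa$ into $(B_{Z^*},w^*)$. Lastly, a transfinite recursion assigns distinct coordinates to the members of a family of subspaces.

The aim of this note is to prove the same theorem with none of these tools. The key observation is that, by the triangle inequality, two points of $c_0(\kappa)$ which are both at distance less than $1/2$ from a vector of $X$ cannot differ by $1$ in any coordinate. Together with a count of supports, this replaces the whole topological argument. Furthermore, by working with distances instead of functionals, we can take the copy of $c_0(\kappa)$ as it is given and define the norm in one go.

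Let us point out what we owe to earlier work. From \cite{ACLLR2023} we keep the general plan, namely to exhaust $X$ by small subspaces and to take the maximum of the quotient norm modulo $c_0(\kappa)$ and of one seminorm for each coordinate. Choosing a coordinate outside few supports is a standard device, used in \cite[Example~2.3]{ACLLR2023} and, for $\ell_1(\kappa)$, in \cite[Lemma~2.1]{AMRZ2021}. The estimate giving the equivalence of the norms is also standard (compare the proof of \cite[Theorem~2.3]{AMRZ2021}). Our contribution is to apply the count of supports to approximants of vectors lying outside $c_0(\kappa)$, and to build the norm directly from the resulting distance estimate.

Section~\ref{section:renorming} contains the complete proof, which relies on no outside result. In Section~\ref{section:remarks} we relate it to the original one and comment on the constants and on the density assumption.

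\textbf{Terminology.} All Banach spaces are real, and $S_X$ stands for the unit sphere of $X$. We write $\dens(X)$ for the density character of $X$, $\cf(\kappa)$ for the cofinality of $\kappa$, and $\vee$, $\bigvee$ for maxima and suprema. Subspaces need not be closed. For a subspace $N\subset X$, the function $\dist(\cdot,N)$ is a seminorm which is dominated by $\|\cdot\|$ and is invariant under translations by elements of $N$. Distances always refer to the original norm. The results of \cite{ACLLR2023,AMRZ2021,BLR2016} are numbered as in their arXiv versions.

\section{Renorming Banach spaces which contain $c_0(\kappa)$}\label{section:renorming}

We first recall the property that we are after.

\begin{definition}[{\cite[Definition~2.1]{ACLLR2023}}]\label{defi:SQ}
Given a cardinal $\lambda$, a Banach space $X$ is \emph{$<\lambda$-square}, or $\SQ{\lambda}$, if to each $A\subset S_X$ with $|A|<\lambda$ there corresponds $u\in S_X$ such that $\|x\pm u\|\leq 1$ for all $x\in A$.
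\end{definition}

In what follows, $\kappa$ is an uncountable cardinal and $Y$ is a subspace of a Banach space $X$ which is isomorphic to $c_0(\kappa)$. We identify $Y$ with $c_0(\kappa)$ through an isomorphism, scaled so that, for some $M\geq 1$,
\[
    \|y\|_\infty\leq\|y\|\leq M\|y\|_\infty\quad\text{for all }y\in Y.
\]
For $\alpha<\kappa$, let $e_\alpha\in Y$ be the $\alpha$-th unit vector and put $Y_\alpha:=\{y\in Y: y(\alpha)=0\}$. Notice that $\dist(e_\alpha,Y_\alpha)\geq 1$. The next lemma says that, for a suitable $\alpha$, half of this bound survives when a small subspace is added to $Y_\alpha$.

\begin{lemma}\label{lem:distance}
If $Z\subset X$ is a subspace with $\dens(Z)<\kappa$, then there is $\alpha<\kappa$ such that $\dist(e_\alpha,Z+Y_\alpha)\geq 1/2$.
\end{lemma}

\begin{proof}
Let $D$ be a dense subset of $Z$ with $|D|<\kappa$. For each $d\in D$ with $\dist(d,Y)<1/2$, pick $y_d\in Y$ such that $\|d-y_d\|<1/2$. Every $y_d$ has countable support and $|D|\cdot\aleph_0<\kappa$, so some $\alpha<\kappa$ lies outside all of these supports.

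Suppose that $\dist(e_\alpha,Z+Y_\alpha)<1/2$. Then there are $d\in D$ and $w\in Y_\alpha$ such that $y:=e_\alpha-w\in Y$ satisfies $\|y-d\|<1/2$. In particular $y_d$ is defined, and we reach the contradiction
\[
    1=y(\alpha)-y_d(\alpha)\leq\|y-y_d\|\leq\|y-d\|+\|d-y_d\|<1.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem~3.6]{ACLLR2023}.

\begin{theorem}\label{theo:renorming}
Let $\kappa$ be a cardinal with $\cf(\kappa)>\aleph_0$ and let $X$ be a Banach space with $\dens(X)=\kappa$. If $X$ has a subspace $Y$ isomorphic to $c_0(\kappa)$, then $X$ is $\SQ{\cf(\kappa)}$ under some equivalent norm.
\end{theorem}

\begin{proof}
Fix a dense set $\{x_\eta:\eta<\kappa\}$ in $X$ and put $X_\xi:=\overline{\spn}\{x_\eta:\eta<\xi\}$ for $\xi<\kappa$, so that $X_0=\{0\}$ and $\dens(X_\xi)<\kappa$. For each $\alpha<\kappa$, define
\[
    N_\alpha:=\bigcup\bigl\{X_\xi+Y_\alpha:\ \xi<\kappa\text{ and }\dist(e_\alpha,X_\xi+Y_\alpha)\geq 1/2\bigr\}.
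\]
This is the union of a chain of subspaces, one of which is $X_0+Y_\alpha=Y_\alpha$. Hence $N_\alpha$ is a subspace, $Y_\alpha\subset N_\alpha$ and $\dist(e_\alpha,N_\alpha)\geq 1/2$. Set
\[
    \nn{x}:=\dist(x,Y)\vee\bigvee_{\alpha<\kappa}\dist(x,N_\alpha).
\]

\textbf{First step:} $\nn{\cdot}$ is an equivalent norm.

It is a seminorm and $\nn{\cdot}\leq\|\cdot\|$. If $y\in Y$, then $y-y(\alpha)e_\alpha\in N_\alpha$, so $\dist(y,N_\alpha)\geq|y(\alpha)|/2$ for every $\alpha$, and therefore $\|y\|\leq 2M\nn{y}$. Thus, for all $x\in X$ and $y\in Y$,
\[
    \|x\|\leq\|x-y\|+2M\nn{y}\leq(2M+1)\|x-y\|+2M\nn{x}.
\]
Taking the infimum over $y$ and using $\dist(x,Y)\leq\nn{x}$, we get $\|x\|\leq(4M+1)\nn{x}$.

\medskip
\textbf{Second step:} $(X,\nn{\cdot})$ is $\SQ{\cf(\kappa)}$.

Let $A\subset X$ with $|A|<\cf(\kappa)$. Each point of $A$ is the limit of a sequence of $x_\eta$'s. At most $|A|\cdot\aleph_0<\cf(\kappa)$ indices occur in these sequences, so $A\subset X_\xi$ for some $\xi<\kappa$. By Lemma~\ref{lem:distance}, applied to $Z=X_\xi$, there is $\alpha<\kappa$ such that $X_\xi\subset N_\alpha$.

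Put $u:=e_\alpha/\dist(e_\alpha,N_\alpha)$. This vector belongs to $Y$, and also to $Y_\beta\subset N_\beta$ for every $\beta\neq\alpha$. So adding $tu$ to a vector $x\in N_\alpha$ changes only one of the distances which define $\nn{x}$, namely the distance to $N_\alpha$, which goes from $0$ to $|t|$. In other words,
\[
    \nn{x+tu}=\nn{x}\vee|t|\quad\text{for all }x\in N_\alpha\text{ and }t\in\mathbb R.
\]
In particular $\nn{u}=1$, and $\nn{x\pm u}=1$ for every $x\in A$ with $\nn{x}=1$.
\end{proof}

\section{Further remarks}\label{section:remarks}

Let us first explain how the two proofs are related.

\begin{remark}
By the Hahn--Banach theorem, the inequality $\dist(e_\alpha,Z+Y_\alpha)\geq1/2$ holds if, and only if, the $\alpha$-th coordinate functional of $Y$ has an extension to $X$ of norm at most $2$ which vanishes on $Z$. When $M=1$, such extensions are what the ultrafilters produce in the third step of the proof of \cite[Theorem~3.6]{ACLLR2023}. Thus Lemma~\ref{lem:distance} is an elementary substitute for that step. The recursion in the fourth step of that proof disappears because we do not choose a coordinate for each subspace: instead, each coordinate $\alpha$ collects in $N_\alpha$ all the subspaces $X_\xi$ for which it works.
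\end{remark}

\begin{remark}
The norm of Theorem~\ref{theo:renorming} satisfies $\nn{\cdot}\leq\|\cdot\|\leq(4M+1)\nn{\cdot}$, so its distortion is at most $5$ when the copy of $c_0(\kappa)$ is isometric. The constant $1/2$ in Lemma~\ref{lem:distance} is optimal. Indeed, take $X=c_0(\kappa)+\mathbb R\mathbf 1\subset\ell_\infty(\kappa)$ and $Z=\mathbb R\mathbf 1$, where $\mathbf 1$ is the constant function, and observe that $\|e_\alpha-\frac12\mathbf 1\|_\infty=\frac12$ for every $\alpha$. This is the analogue of the classical example $c_0\subset c$ for the constant $2$ in Sobczyk's theorem \cite{Sobczyk1941}.
\end{remark}

\begin{remark}
It is asked in \cite[Section~3]{ACLLR2023} whether containing $c_0(\kappa)$ is always enough to have an equivalent $\SQ{\kappa}$ norm. We do not settle this question. Lemma~\ref{lem:distance} holds in Banach spaces of any density, but the proof of Theorem~\ref{theo:renorming} needs $\dens(X)=\kappa$ in order to exhaust $X$ by the chain $\{X_\xi:\xi<\kappa\}$.
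\end{remark}

\end{document}
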